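\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{xspace}
\usepackage{enumerate}

\newcommand{\RM}{\texttt{Random\-Maker}\xspace}
\newcommand{\CB}{\texttt{Clever\-Breaker}\xspace}
\newcommand{\prob}[1]{\Pr\left[#1\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Sharp thresholds for half-random games:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Maker-Breaker game on the edges of $K_n$ in which Maker claims $a$ uniformly random free edges per turn, and Breaker answers with one edge of his choice. Groschwitz and Szab\'o proved that $a=\ln\ln n$ is the sharp threshold bias for minimum degree $k$, for connectivity and for Hamiltonicity. We give a short, self-contained proof of all three results.

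The idea is to examine the board only when the game is over. By then Maker owns almost every edge, and the switching argument of Dirac and Ore finds a Hamilton cycle in her graph. No expanders, no rotation-extension lemma and no theorems on random graphs are needed.
\end{abstract}

\section{Introduction}

In an $(a:b)$ \emph{Maker-Breaker game} on $K_n$, two players claim free edges of the complete graph in alternating turns until none is left. Maker starts and takes $a$ edges per turn, and Breaker takes $b$; the last turn may be incomplete. Maker wins if her graph has a prescribed increasing property, and Breaker wins otherwise. The properties of interest here are minimum degree at least $k$, connectivity and Hamiltonicity.

\subsection{Threshold bias and half-random games}

Chv\'atal and Erd\H{o}s~\cite{CE} asked for the least $b$ with which Breaker wins such a $(1:b)$ game. The answer is $(1+o(1))n/\ln n$ for connectivity, by Gebauer and Szab\'o~\cite{GebSz}, and also for Hamiltonicity, by Krivelevich~\cite{Kriv}. The same threshold appears when both players move at random, a coincidence known as the \emph{probabilistic intuition}.

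Groschwitz and Szab\'o~\cite{GS1,GS2}, and independently Krivelevich and Kronenberg~\cite{KK}, investigated what happens when just one player is random. In the version treated here, \RM chooses each of her edges uniformly among the free ones, while \CB may follow any strategy. Now it is Maker who needs the larger bias.

\begin{defin}
A function $f(n)$ is a \emph{sharp threshold bias} of the $(a:1)$ game between \RM and \CB if, for every fixed $\epsilon>0$,
\begin{enumerate}[(a)]
\item when $a\geq(1+\epsilon)f(n)$, \RM wins asymptotically almost surely (a.a.s.), whatever strategy \CB uses;
\item when $a\leq(1-\epsilon)f(n)$, some strategy of \CB wins a.a.s.
\end{enumerate}
\end{defin}

Krivelevich and Kronenberg~\cite{KK} showed that \CB can a.a.s.\ isolate a vertex if $a\leq(\frac12-\epsilon)\ln\ln n$. Using expanders and P\'osa's boosters, they also showed that \RM a.a.s.\ builds a Hamilton cycle if $a\geq A\ln\ln n$ for a sufficiently large constant $A$. The sharp threshold was found in~\cite{GS1}.

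\subsection{Results}

We give a new proof of the three main theorems of~\cite{GS1}, stated here as one.

\begin{thm}[Groschwitz and Szab\'o~\cite{GS1}]\label{thm:main}
Fix a positive integer $k$. The minimum degree-$k$ game, the connectivity game and the Hamiltonicity game between \RM and \CB all have sharp threshold bias $\ln\ln n$.
\end{thm}

Theorem~\ref{thm:main} is a consequence of the next two statements.

\begin{thm}\label{thm:lower}
Fix $0<\epsilon<1$ and let $a\leq(1-\epsilon)\ln\ln n$. Then \CB has a strategy under which the final graph of \RM a.a.s.\ has an isolated vertex.
\end{thm}

\begin{thm}\label{thm:upper}
Fix $\epsilon>0$ and a positive integer $k$, and let $a\geq(1+\epsilon)\ln\ln n$. Against any strategy of \CB, the final graph $G$ of \RM a.a.s.\ has the property that $G-S$ is Hamiltonian for every set $S$ of at most $k$ vertices.
\end{thm}

Indeed, an isolated vertex loses all three games for Maker. A graph as in Theorem~\ref{thm:upper} is Hamiltonian and $k$-connected, so it wins all three. In particular we also obtain the threshold for $k$-connectivity, whose proof is outlined at the end of~\cite{GS1}.

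The proof in~\cite{GS1} stops the game after $O(n\ln n)$ rounds, when Maker's graph is still sparse. It compares this graph with a random graph, proves that expansion survives Breaker's interference, builds short connecting paths, and establishes Hamilton connectivity with the methods of~\cite{KLS,LS}. All of these steps disappear if the game is played to the end. Breaker gets only $o(n^2)$ edges in total, so all but $o(n)$ vertices finish with degree close to $n$ in Maker's graph, \emph{whatever the random choices were}. It is then enough to give each exceptional vertex a few neighbours of its own. The price is that we must also handle vertices which Breaker attacks after round $n\ln n$, but for these a plain union bound suffices.

\medskip
\noindent{\bf Remarks.}
{\bf 1.} Several ingredients come from~\cite{GS1}: Breaker's strategy and the product bounding the success of one attempt, the division into good and bad vertices, and the forest of Section~\ref{sec:bad}, which is a simplified form of their digraph of ``saviour edges''. The first case of Proposition~\ref{prop:needy} corresponds to their estimate for ``early candidates''. Our lower bound is shorter because it never conditions on the survival of an isolated vertex, so Maker's moves remain uniform.

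\noindent{\bf 2.} The switching in Lemma~\ref{lem:switch} goes back to Dirac~\cite{Dirac} and Ore~\cite{Ore}, and its use for cycles through prescribed paths to P\'osa~\cite{Posa} and Kronk~\cite{Kronk}. Lemma~\ref{lem:tail} is a standard exponential moment bound. Everything we use is proved below.

\subsection{Terminology and organization}

Write $N=\binom n2$. A \emph{move} claims a single edge, and a \emph{round} is made up of $a$ moves of Maker and then one of Breaker. A \emph{history} is the sequence of moves up to some moment. We take Breaker's strategy to be deterministic; our bounds are uniform over strategies, so they extend to randomized ones by averaging. Throughout, $n$ is sufficiently large in terms of $\epsilon$ and $k$.

Section~\ref{sec:tail} contains our one probabilistic tool. Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in Section~\ref{sec:game}.

\section{A tail estimate}\label{sec:tail}

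Fix a history, possibly empty, and let the game continue from it. Suppose that before each further move of \RM a set of free edges is \emph{marked} for that move, by a rule depending only on the play so far. The move is a \emph{hit} if she takes a marked edge. Let $X$ be the number of hits, and let $Y$ be the number of marked edges, summed over all these moves.

\begin{lem}\label{lem:tail}
For all $0<\alpha<1$ and $d,\mu\geq0$,
\[
\prob{X\leq d\ \text{ and }\ Y\geq\mu N}\leq \alpha^{-d}e^{-(1-\alpha)\mu}.
\]
\end{lem}

\begin{proof}
Let $y_i$ be the number of edges marked for the $i$th of these moves, and let $x_i$ be the indicator that it is a hit. Given the history before the move, $y_i$ is determined and a hit has probability at least $y_i/N$. So the conditional expectation of $\alpha^{x_i}$ is at most $1-(1-\alpha)y_i/N\leq e^{-(1-\alpha)y_i/N}$. Consequently
\[
Z=\prod_i \alpha^{x_i}e^{(1-\alpha)y_i/N}=\alpha^Xe^{(1-\alpha)Y/N}
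\]
has expectation at most $1$. The event in question implies $Z\geq\alpha^de^{(1-\alpha)\mu}$, and Markov's inequality finishes the proof.
\end{proof}

\section{\CB vs \RM}\label{sec:game}

We prove the lower bound in Section~\ref{sec:lower}. The probabilistic part of the upper bound is in Section~\ref{sec:bad} and the deterministic part in Section~\ref{sec:ham}.

\subsection{\CB isolates a vertex}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Breaker makes a series of \emph{attempts}. In each he picks a vertex that is isolated in Maker's graph and claims its free edges one after another. The attempt \emph{fails} as soon as Maker takes an edge at this vertex, and Breaker then starts a new one. If it does not fail, the vertex stays isolated for good. After a success, or if there is no isolated vertex to pick, he plays arbitrarily.

Let $\ell=\lceil(\ln n)^{1-\epsilon/2}\rceil$, so that $(a+1)\ell=o(\ln n)$. The first $\ell$ attempts take place within the first $\ell n$ rounds, and during these rounds at least $N'=N-n\ln n$ edges are free. If Breaker never succeeds, then either he starts $\ell$ attempts and all of them fail, or Maker's graph has no isolated vertex after round $\ell n$. We show that both events have probability $o(1)$.

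If an attempt starts at a vertex with $s\leq n-1$ free edges, then Maker's next turns have to miss $s-1,s-2,\dots,1$ edges. Hence, given any history up to its start, each of the first $\ell$ attempts succeeds with probability at least
\[
p=\prod_{j=1}^{n-1}\left(1-\frac{j}{N'}\right)^a=e^{-(1+o(1))a}\geq(\ln n)^{-1+\epsilon-o(1)}.
\]
So the first event has probability at most $(1-p)^\ell\leq e^{-p\ell}=o(1)$.

For the second event, let $I$ be the current number of isolated vertices in Maker's graph and put $\Phi=1/(I+1)$. A move of Maker in the first $\ell n$ rounds changes $I$ with conditional probability at most $In/N'\leq3I/n$. When it does, $I$ drops by at most two, so $\Phi$ grows by at most $4\Phi/I$. Each of these $a\ell n$ moves therefore multiplies the expectation of $\Phi$ by at most $1+12/n$. After round $\ell n$ we get
\[
\prob{I=0}\leq\mathbb E[\Phi]\leq\frac{e^{12a\ell}}{n+1}=o(1).\qedhere
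\]
\end{proof}

\subsection{\RM attaches the bad vertices}\label{sec:bad}

From now on let $a\geq(1+\epsilon)\ln\ln n$, and fix a strategy of \CB. Put $r=k+2$ and choose a constant $0<\alpha<1/5$ with
\begin{equation}\label{eq:alpha}
(1-5\alpha)(1+\epsilon)>1.
\end{equation}
A vertex turns \emph{bad} when its degree in Breaker's graph reaches $\lceil\alpha n\rceil$. Until then it is \emph{good}.

While watching the game we assign \emph{children} to the bad vertices; this has no effect on the play. Call a vertex \emph{needy} if it is bad and has fewer than $r$ children, and \emph{fresh} if it is good and is nobody's child. After every move of either player we repeat the following step for as long as possible: take the lexicographically first pair $(v,w)$ such that $v$ is needy, $w$ is fresh and Maker owns $vw$, and make $w$ a child of $v$.

A fresh vertex has neither a parent nor children, so each step attaches a new leaf. Thus we are growing a rooted forest inside Maker's graph. Two facts hold between any two moves and at the end of the game.

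\begin{enumerate}[(F1)]
\item Maker owns no edge between a needy vertex and a fresh vertex.
\item If Breaker has made $t$ moves, then at most $2t/(\alpha n)$ vertices are bad, and so at most $ct/n$ vertices are not fresh, where $c=2(r+1)/\alpha$. Since $t\leq N/(a+1)$, these bounds are $o(n)$ throughout the game.
\end{enumerate}

\begin{prop}\label{prop:needy}
A.a.s.\ no vertex is needy at the end of the game.
\end{prop}

\begin{proof}
Let $\mathcal B_{v,t}$ be the event that $v$ turns bad in round $t$. Let $\mathcal N_{v,t}\subseteq\mathcal B_{v,t}$ be the event that, in addition, $v$ remains needy from then until the end. We show that $\sum_{v,t}\prob{\mathcal N_{v,t}}=o(1)$. For small $t$ we use the rounds after $v$ turns bad, and for large $t$ the rounds before.

\medskip
\noindent\emph{Case 1: $t\leq n\ln n$.}
Condition on any history of the first $t$ rounds for which $\mathcal B_{v,t}$ holds. For every later move of Maker, mark the free edges between $v$ and the fresh vertices.

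Suppose that $\mathcal N_{v,t}$ occurs. By (F1), the edge taken in a hit is Maker's only edge between a needy and a fresh vertex, so it gives $v$ a child. Hence $X\leq r$. Next, let $s=\lceil(1-2\alpha)n\rceil$ and $1\leq i\leq s$. During Maker's turn in round $t+i$, Breaker owns at most $\alpha n+i$ edges at $v$, and by (F1) all other edges from $v$ to fresh vertices are free. By (F2) the number of marked edges is therefore at least
\[
n-o(n)-\alpha n-i\geq s+1-i;
\]
in particular, the game cannot end before these turns are completed. Summing over them gives $Y\geq as^2/2\geq(1-2\alpha)^2aN$.

As $(1-\alpha)(1-2\alpha)^2\geq1-5\alpha$, Lemma~\ref{lem:tail} yields
\[
\prob{\mathcal N_{v,t}}\leq\alpha^{-r}e^{-(1-5\alpha)a}\prob{\mathcal B_{v,t}}.
\]
The sum of $\prob{\mathcal B_{v,t}}$ over all $v$ and all $t\leq n\ln n$ is the expected number of vertices that turn bad in these rounds, which is at most $(2/\alpha)\ln n$ by (F2). By~\eqref{eq:alpha}, the total contribution of this case is
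\[
O\left((\ln n)^{1-(1-5\alpha)(1+\epsilon)}\right)=o(1).
\]

\noindent\emph{Case 2: $t>n\ln n$.}
Start from the empty history. Mark all free edges at $v$ during the first $t$ rounds, and nothing afterwards. Then $X$ is Maker's degree at $v$ after round $t$.

Suppose that $\mathcal N_{v,t}$ occurs. By (F1), none of the neighbours of $v$ in Maker's graph is fresh after round $t$, so $X\leq ct/n=o(n)$ by (F2). Breaker owns $\lceil\alpha n\rceil$ edges at $v$ at that moment, so at least $n/2$ edges at $v$ have been free all along. Hence $Y\geq atn/2\geq(at/n)N$. Since $a\to\infty$, Lemma~\ref{lem:tail} gives
\[
\prob{\mathcal N_{v,t}}\leq\left(\alpha^{-c}e^{-(1-\alpha)a}\right)^{t/n}\leq e^{-4t/n}\leq n^{-4}.
\]
There are fewer than $n^3$ pairs $(v,t)$, so this case also contributes $o(1)$.
\end{proof}

\subsection{\RM ends with a Hamilton cycle}\label{sec:ham}

No more randomness is needed.

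\begin{lem}\label{lem:switch}
Let $H$ be a graph on $m\geq3$ vertices and let $B\subseteq V(H)$. Suppose that
\begin{enumerate}[(i)]
\item every vertex outside $B$ has degree at least $m/2+|B|$, and
\item $H$ contains a rooted forest in which every vertex of $B$ has at least two children.
\end{enumerate}
Then $H$ is Hamiltonian.
\end{lem}

\begin{proof}
Go through the vertices of $B$, parents before children. At each of them select the edge to one child if an edge to its parent has already been selected, and the edges to two children otherwise. The set $F$ of selected edges is acyclic. It has exactly two edges at each vertex of $B$, and at most one at any other vertex. So $F$ is a union of vertex-disjoint paths, and $|F|\leq2|B|$.

Among the Hamilton cycles of the \emph{complete} graph on $V(H)$ that contain $F$, choose one, $C=v_1v_2\dots v_mv_1$, with the most edges in $H$. Suppose that one of its edges, say $v_mv_1$, is not in $H$. At a vertex of $B$ both edges of $C$ belong to $F\subseteq E(H)$, so $v_1,v_m\notin B$. By~(i), the number of indices $1\leq i\leq m-1$ for which both $v_1v_{i+1}$ and $v_iv_m$ are edges of $H$ is at least
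\[
d_H(v_1)+d_H(v_m)-(m-1)>2|B|\geq|F|.
\]
Pick such an $i$ with $v_iv_{i+1}\notin F$. The Hamilton cycle $v_1\dots v_iv_mv_{m-1}\dots v_{i+1}v_1$ contains $F$ and has more edges in $H$ than $C$ does, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $B$ be the set of bad vertices at the end of the game. By (F2) we have $|B|=o(n)$. By Proposition~\ref{prop:needy}, a.a.s.\ Maker's final graph $G$ contains a rooted forest in which every vertex of $B$ has $k+2$ children. Assume this, and let $S$ be any set of at most $k$ vertices.

Deleting $S$ leaves a rooted forest in which every vertex of $B\setminus S$ has at least two children. Moreover, every edge not owned by Breaker now belongs to $G$, so each good vertex of $G-S$ has degree at least $n-1-\alpha n-k\geq n/2+|B|$ there. Lemma~\ref{lem:switch}, applied to $G-S$ and $B\setminus S$, shows that $G-S$ is Hamiltonian.
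\end{proof}

\section{Remarks and Open Problems}

Theorem~\ref{thm:main} concerns who wins, and not how soon. The longer argument of~\cite{GS1} shows in addition that above the threshold \RM a.a.s.\ owns a Hamilton cycle after $O(n\ln n)$ rounds. Our argument uses the final position and does not give this bound.

Both halves of the proof rest on the same balance: Breaker has time for $(\ln n)^{1+o(1)}$ attacks, and each succeeds with probability $e^{-(1+o(1))a}$. It would be interesting to determine the lower-order terms of the threshold, and in particular how they depend on $k$ in the minimum degree-$k$ game.

\end{document}
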